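\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Si}{Si}

\title[An elementary proof of Zagier-Hoffman's conjectures]{An elementary proof of Zagier-Hoffman's conjectures in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
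\subjclass[2020]{Primary 11M32; Secondary 11J72, 11J93, 11M38}
\keywords{Multiple zeta values, Carlitz multiple polylogarithms, lacunary series, Mahler's method}

\begin{document}

\begin{abstract}
Im, Kim, Le, Ngo Dac and Pham found the dimension and a basis of the span of the alternating multiple zeta values of given weight over $\Fq(\theta)$. They also proved the conjectures of Todd and Thakur on multiple zeta values, as did Chang, Chen and Mishiba. We give a short proof of these theorems which uses neither $t$-motives nor the Anderson-Brownawell-Papanikolas criterion. Linear independence is reduced, by linear algebra over $\Fq$, to the uniqueness of base $q$ expansions of integers.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Classical setting}

The real multiple zeta values are the sums
\[ \zeta(n_1,\dots,n_r)=\sum_{0<k_1<\dots<k_r} k_1^{-n_1}\cdots k_r^{-n_r} \qquad (n_i\geq 1,\ n_r\geq 2). \]
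Consider the $\mathbb Q$-span of those with a given weight $n_1+\dots+n_r$. Zagier \cite{Zag94} predicted its dimension, and Hoffman \cite{Hof97} proposed the values with all $n_i\in\{2,3\}$ as a basis. The predicted dimension is an upper bound by Terasoma \cite{Ter02} and Deligne-Goncharov \cite{DG05}, and Hoffman's values span by Brown \cite{Bro12}. Their linear independence is an open problem.

\subsection{Function field setting}

\subsubsection{MZV's and AMZV's}

Let $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq((1/\theta))$. We write $A_+$ for the set of monic elements of $A$, $\deg$ for the degree in $\theta$ on $K_\infty$ (with $\deg 0=-\infty$), and $\N$ for the set of positive integers. An \emph{array} is a matrix
\[ \fa=\begin{pmatrix}\varepsilon_1&\dots&\varepsilon_r\\ s_1&\dots&s_r\end{pmatrix}, \qquad \varepsilon_i\in\Fq^\times,\quad s_i\in\N. \]
It has \emph{exponents} $s_i$, \emph{depth} $r\geq 0$, \emph{weight} $w(\fa)=s_1+\dots+s_r$ and \emph{character} $\chi(\fa)=\varepsilon_1\cdots\varepsilon_r$. Harada \cite{Har21} attached to it the alternating multiple zeta value (AMZV)
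\[ \zeta_A(\fa)=\sum_{\substack{a_1,\dots,a_r\in A_+\\ \deg a_1>\dots>\deg a_r}} \frac{\varepsilon_1^{\deg a_1}\cdots\varepsilon_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}}\in K_\infty. \]
When all $\varepsilon_i$ equal $1$ we omit the top row, and obtain Thakur's multiple zeta value (MZV) $\zeta_A(s_1,\dots,s_r)$, see \cite{Tha04}. The $K$-spans of the AMZV's and of the MZV's of weight $w$ are denoted by $\mathcal{AZ}_w$ and $\mathcal Z_w$. The analogues of Zagier-Hoffman's conjectures for $\mathcal Z_w$ are due to Todd \cite{Tod18} and Thakur \cite{Tha17}.

\subsubsection{ACMPL's}

Let $\ell_d=\prod_{i=1}^d(\theta-\theta^{q^i})$ for $d\geq 0$. The alternating Carlitz multiple polylogarithm (ACMPL) of $\fa$ is
\begin{equation}\label{eq:Li}
\Li(\fa)=\sum_{d_1>\dots>d_r\geq 0}\frac{\varepsilon_1^{d_1}\cdots\varepsilon_r^{d_r}}{\ell_{d_1}^{s_1}\cdots\ell_{d_r}^{s_r}}\in K_\infty,
\end{equation}
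see \cite{Cha14,IKLNDP}. Throughout, a nested sum attached to the empty array equals $1$.

\subsection{Main results}

\subsubsection{Statements}

We give a new proof of the two main theorems of Im, Kim, Le, Ngo Dac and Pham \cite{IKLNDP}. The second one confirms the conjectures of Todd and Thakur, and was obtained independently by Chang, Chen and Mishiba \cite{CCM23}.

\begin{theoremx}\label{thm:A}
Let $s(w)=(q-1)q^{w-1}$ for $1\leq w<q$, let $s(q)=(q-1)(q^{q-1}-1)$, and let $s(w)=(q-1)\sum_{i=1}^{q-1}s(w-i)+s(w-q)$ for $w>q$. For every $w\in\N$,
\[ \dim_K\mathcal{AZ}_w=s(w), \]
and each of the following families is a basis of $\mathcal{AZ}_w$:
\begin{enumerate}
\item the $\Li(\fa)$ of weight $w$ with $q\nmid s_i$ for all $i$;
\item the $\zeta_A(\fa)$ of weight $w$ with $s_i\leq q$ for all $i$, $s_r<q$, and $\varepsilon_i=1$ whenever $s_i=q$.
\end{enumerate}
\end{theoremx}

The first family is the Hoffman-like basis of \cite{IKLNDP}.

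\begin{theoremx}\label{thm:B}
Let $d(w)=2^{w-1}$ for $1\leq w<q$, let $d(q)=2^{q-1}-1$, and let $d(w)=\sum_{i=1}^q d(w-i)$ for $w>q$. For every $w\in\N$,
\[ \dim_K\mathcal Z_w=d(w), \]
and the $\zeta_A(s_1,\dots,s_r)$ of weight $w$ with $s_i\leq q$ for all $i$ and $s_r<q$ form a basis of $\mathcal Z_w$.
\end{theoremx}

\subsubsection{Ingredients of the proofs}

As in \cite{CCM23,IKLNDP}, we show that the ACMPL's with $q\nmid s_i$ span and are linearly independent. Apart from basic algebra, the only result we quote is Carlitz's formula \eqref{eq:Carlitz}.

The main simplification concerns linear independence. The proofs known to us \cite{CCM23,IKLNDP,IKLNDP2} extend the method of Ngo Dac \cite{ND21}, and the recent papers \cite{Hu26,IKN26,Lai26} take the result from them. They interpret the values as periods of dual $t$-motives, and apply the Anderson-Brownawell-Papanikolas criterion \cite{ABP04} with the techniques of \cite{Cha14,CPY19}. They then solve a system of Frobenius difference equations within an induction on the weight. When $q-1$ divides the weight, this system has a nonzero solution, which must be accounted for by the Carlitz period and the spanning theorem.

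We replace all of this by two elementary facts. The tails of the sum \eqref{eq:Li} are, up to explicit factors, the values of one power series $F_\fa\in A[[z]]$ at the points $z=\theta^{-q^{n+1}}$.
\begin{itemize}
\item If such series are independent over $A[z]$, then for large $N$ their values at $\theta^{-N}$ satisfy no linear relation of degree $O(N)$ (Theorem \ref{thm:criterion}).
\item Modulo $\theta$, the series $F_\fa$ become lacunary series with exponents $s_1q^{d_1}+\dots+s_rq^{d_r}$. The condition $q\nmid s_i$ lets us read the $s_i$ from the base $q$ digits of these exponents, so the series are independent (Proposition \ref{prop:series}).
\end{itemize}
This treats all weights at once and makes no use of the spanning theorem.

Viewing Carlitz logarithms as values of Mahler functions is an idea of Denis \cite{Den06}; see also Pellarin \cite{Pel10} and Estienne \cite{Est26}. Moving a relation towards the origin by $z\mapsto z^q$ is the first step of Mahler's method, though we need none of its theorems. Theorem \ref{thm:criterion} is a qualitative relative of the results on values of $G$-functions near the origin \cite{Bom81}, and its proof is a form of Dirichlet's approximation argument. Isolating widely spaced digits is a classical device, used for instance in \cite{Kni91}.

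The spanning part is closer to earlier work. For MZV's it is due to Ngo Dac \cite{ND21}. The relations we use come from Thakur \cite{Tha09} and Todd \cite{Tod18}. For trivial characters they were made explicit by Im, Kim and Ngo Dac \cite[\S 4]{IKN26}, which already leads to a short proof that Thakur's set spans (see \cite[\S 2]{Lai26}). Reduction modulo $\theta^q-\theta$ is used in \cite{IKLNDP} to change generators, once a rewriting algorithm has been shown to terminate. We reduce at the outset and apply Nakayama's lemma, which gives both generating families together. Finally, our comparison of AMZV's with ACMPL's adapts \cite[\S 3]{IKN26}.

\subsubsection{Plan of the paper}

\begin{itemize}
\item In \S\ref{sec:algebraic} we find generators for the span of the ACMPL's of weight $w$.
\item In \S\ref{sec:series} we introduce the series $F_\fa$ and prove the criterion.
\item In \S\ref{sec:transcendental} we prove linear independence.
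\item In \S\ref{sec:applications} we pass to AMZV's and deduce Theorems \ref{thm:A} and \ref{thm:B}.
\end{itemize}

\section{Brown's theorem for ACMPL's}\label{sec:algebraic}

This section contains the spanning part. To treat Theorems \ref{thm:A} and \ref{thm:B} together, we fix a subgroup $G$ of $\Fq^\times$, and \emph{from now on all arrays have their $\varepsilon_i$ in $G$}. We write $\mathcal{AL}_w^G$ and $\mathcal{AZ}_w^G$ for the $K$-spans of the $\Li(\fa)$ and of the $\zeta_A(\fa)$ with $w(\fa)=w$.

\subsection{Truncated sums}

We regard an array as a word in its columns $x_{s,\varepsilon}=\binom{\varepsilon}{s}$, and denote concatenation by juxtaposition. For $d\geq 0$, let $\Si_{<d}(\fa)$ be the part of the sum \eqref{eq:Li} in which all $d_i<d$, and let $\Si_{\geq d}(\fa)$ be the part in which all $d_i\geq d$.

Let $\cP_w$ be the $\Fq$-span of the sequences $(\Si_{<d}(\fa))_{d\geq0}$ with $w(\fa)=w$. For the termwise product we have
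\begin{equation}\label{eq:stuffle}
\cP_v\,\cP_w\subset\cP_{v+w}.
\end{equation}
This is the usual stuffle product: we split a product of two nested sums according to the relative order of the two sets of indices, and where two indices coincide, the columns $x_{s,\varepsilon}$ and $x_{t,\eta}$ merge into $x_{s+t,\varepsilon\eta}$.

Next, we have $\ell_1/\ell_0^q=\ell_1$, and for $d\geq1$,
\[ \frac{\ell_{d+1}}{\ell_d^q}-\frac{\ell_d}{\ell_{d-1}^q}
=\frac{(\theta-\theta^{q^{d+1}})-(\theta-\theta^{q^d})^q}{\ell_d^{q-1}}=\frac{\ell_1}{\ell_d^{q-1}}. \]
Summing gives Thakur's fundamental relation \cite[\S 3.4.6]{Tha09}:
\begin{equation}\label{eq:fundamental}
\frac1{\ell_d^q}=\frac{\ell_1}{\ell_{d+1}}\,\Si_{<d+1}(x_{q-1,1})\qquad(d\geq0).
\end{equation}

\subsection{Relations modulo $\theta$}

Fix $w\in\N$. Let $M\subset K_\infty$ be the $A$-module generated by the finitely many $\Li(\fa)$ of weight $w$.

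\begin{lemma}\label{lem:congruences}
The following congruences hold modulo $\theta M$ whenever the arrays involved have weight $w$. Here $\fu$ and $\fv$ may be empty.
\begin{align}
\Li(\fu\,x_{q,\varepsilon})&\equiv0,\label{eq:end}\\
\Li(\fu\,x_{q,\varepsilon}\,x_{s,\eta}\,\fv)+\Li(\fu\,x_{q+s,\varepsilon\eta}\,\fv)&\equiv0.\label{eq:merge}
\end{align}
\end{lemma}

\begin{proof}
Take $\fb=\emptyset$ in the first case and $\fb=x_{s,\eta}\fv$ in the second. In both cases the left-hand side equals
\[ \sum_{d\geq0}\Si_{\geq d+1}(\fu)\,\frac{\varepsilon^d}{\ell_d^q}\,\Si_{<d+1}(\fb). \]
We insert \eqref{eq:fundamental} and put $e=d+1$. The sum becomes
\[ \varepsilon^{-1}\ell_1\sum_{e\geq0}\Si_{\geq e}(\fu)\,\frac{\varepsilon^e}{\ell_e}\,\Si_{<e}(x_{q-1,1})\Si_{<e}(\fb), \]
where the added term $e=0$ is zero. By \eqref{eq:stuffle}, this is $\ell_1$ times an $\Fq$-linear combination of sums
\[ \sum_{e\geq0}\Si_{\geq e}(\fu)\,\frac{\varepsilon^e}{\ell_e}\,\Si_{<e}(\mathfrak c),\qquad w(\fu)+1+w(\mathfrak c)=w. \]
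Such a sum equals $\Li(x_{1,\varepsilon}\mathfrak c)$ if $\fu$ is empty, and $\Li(\fu\,x_{1,\varepsilon}\,\mathfrak c)+\Li(\fu'x_{t+1,\mu\varepsilon}\,\mathfrak c)$ if $\fu=\fu'x_{t,\mu}$. So it lies in $M$. Since $\theta$ divides $\ell_1$, the lemma follows.
\end{proof}

\subsection{Two sets of generators}\label{sec:generators}

Let $\cJ'_w$ be the set of arrays of weight $w$ with $q\nmid s_i$ for all $i$. Let $\cJ_w$ be the set of arrays of weight $w$ with $s_i\leq q$ for all $i$, $s_r<q$, and $\varepsilon_i=1$ whenever $s_i=q$. As observed in \cite{IKLNDP}, the substitution
\[ x_{hq+s,\varepsilon}\longmapsto\underbrace{x_{q,1}\cdots x_{q,1}}_{h\text{ times}}\,x_{s,\varepsilon}\qquad(h\geq0,\ 0<s<q), \]
applied to every column, defines a bijection $\varphi\colon\cJ'_w\to\cJ_w$.

Put $\gamma=|G|$. There are $\gamma(\gamma+1)^{w-1}$ arrays of weight $w$. For $w<q$ they all lie in $\cJ_w$, and for $w=q$ only those of depth one are excluded. For $w>q$ we sort the elements of $\cJ_w$ by their first column. This gives
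\begin{equation}\label{eq:count}
|\cJ_w|=\begin{cases}
\gamma(\gamma+1)^{w-1}&\text{if }1\leq w<q,\\
\gamma(\gamma+1)^{q-1}-\gamma&\text{if }w=q,\\
\gamma\sum_{i=1}^{q-1}|\cJ_{w-i}|+|\cJ_{w-q}|&\text{if }w>q.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:Brown}
Each of the families $(\Li(\fa))_{\fa\in\cJ'_w}$ and $(\Li(\fa))_{\fa\in\cJ_w}$ spans $\mathcal{AL}^G_w$.
\end{theorem}

\begin{proof}
By \eqref{eq:merge}, splitting a column $x_{q+s,\varepsilon\eta}$ into $x_{q,\varepsilon}x_{s,\eta}$, or merging two such columns, only changes the sign of the class of $\Li(\fa)$ in $M/\theta M$.

Start from any array of weight $w$, and split columns until all exponents are at most $q$. If the last exponent is $q$, the class is zero by \eqref{eq:end}. Otherwise, going from right to left, merge each column of exponent $q$ with its right neighbor. The result lies in $\cJ'_w$. Hence the first family generates $M/\theta M$. So does the second, because $\varphi(\fa)$ is obtained from $\fa$ by splitting columns.

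Let $M'$ be the $A$-module generated by either family. Then $M/M'$ is finitely generated and equal to $\theta(M/M')$. By Nakayama's lemma it is killed by an element of $1+\theta A$. Thus $M$ and $M'$ have the same $K$-span.
\end{proof}

\section{Power series and linear independence}\label{sec:series}

In this section we express the tails of an ACMPL as values of a single power series. We then show how independence of power series passes to their values.

\subsection{Power series connected to ACMPL's}

Let
\[ \cR=\Big\{\sum_{k\geq0}h_kz^k\in A[[z]]\ :\ \deg h_k\leq k\text{ for all }k\Big\}. \]
This is a $z$-adically closed subring of $A[[z]]$. For $N\geq2$, evaluation at $z=\theta^{-N}$ is a continuous ring homomorphism $\cR\to K_\infty$, since $\deg(h_k\theta^{-kN})\leq-k$.

For $d\geq0$ and an array $\fa$ we define
\begin{align*}
\lambda_d(z)&=\prod_{i=0}^{d-1}\frac1{\theta-z^{-q^i}}=\prod_{i=0}^{d-1}\frac{-z^{q^i}}{1-\theta z^{q^i}}\ \in z^d\cR,\\
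F_\fa(z)&=\sum_{d_1>\dots>d_r\geq0}\varepsilon_1^{d_1}\cdots\varepsilon_r^{d_r}\,\lambda_{d_1}(z)^{s_1}\cdots\lambda_{d_r}(z)^{s_r}\ \in\cR.
\end{align*}
For $n\geq0$ we have $\lambda_d(\theta^{-q^{n+1}})=\ell_n/\ell_{n+d}$. Shifting all summation indices by $n$ therefore gives
\begin{equation}\label{eq:tail}
\Si_{\geq n}(\fa)=\chi(\fa)^n\,\ell_n^{-w(\fa)}\,F_\fa\big(\theta^{-q^{n+1}}\big).
\end{equation}

\subsection{A criterion for linear independence}

\begin{theorem}\label{thm:criterion}
Let $F_1,\dots,F_m\in\cR$ be linearly independent over $A[z]$, and let $C\in\N$. If $N$ is large enough, there is no relation
\[ \sum_{i=1}^mc_iF_i(\theta^{-N})=0 \]
with $c_i\in A$ not all zero and $\deg c_i\leq CN$.
\end{theorem}

The idea is to expand the $c_i$ in base $\theta^N$ and to replace $\theta^N$ by $1/z$. We first multiply the relation by a polynomial that makes the digits of these expansions short.

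\begin{proof}
Let $V\subset K[[z]]$ be the $K$-span of the $z^jF_i$ with $1\leq i\leq m$ and $0\leq j\leq C$. Series with distinct orders of vanishing at $z=0$ are linearly independent, and $V$ has finite dimension. So there is $E\in\N$ such that every nonzero element of $V$ has order less than $E$. Put $D=m(C+1)E$, and suppose that a relation as above exists for some $N>D+E$.

\medskip
\noindent{\bf Step 1.} We look for $g\in A$ with $\deg g\leq D$ such that the coefficient of $\theta^k$ in $gc_i$ vanishes whenever
\[ 1\leq i\leq m,\qquad jN-E\leq k<jN,\qquad 1\leq j\leq C+1. \]
These are $D$ homogeneous linear equations over $\Fq$ in $D+1$ unknowns, so there is a solution $g\neq0$. Since $\deg(gc_i)<(C+1)N$, we obtain
\[ gc_i=\sum_{j=0}^Cc_{ij}\theta^{jN},\qquad c_{ij}\in A,\quad\deg c_{ij}<N-E, \]
and the $c_{ij}$ are not all zero.

\medskip
\noindent{\bf Step 2.} Consider
\[ H=\sum_{i,j}c_{ij}z^{C-j}F_i=\sum_{k\geq0}h_kz^k\in V. \]
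Its coefficients lie in $A$ and satisfy $\deg h_k<N-E+k$. As the $F_i$ are independent, $H$ is nonzero, so its order $e$ is less than $E$. On the other hand,
\[ H(\theta^{-N})=g\,\theta^{-CN}\sum_ic_iF_i(\theta^{-N})=0, \]
that is, $h_e=-\sum_{k\geq1}h_{e+k}\theta^{-kN}$. For every $k\geq1$ we have
\[ \deg(h_{e+k}\theta^{-kN})<N-E+e+k-kN\leq-(k-1)(N-1)\leq0. \]
Hence the nonzero polynomial $h_e$ has negative degree, which is absurd.
\end{proof}

\section{Linear relations between ACMPL's}\label{sec:transcendental}

We now apply the criterion to the series $F_\fa$. Let $\cJ'$ be the set of arrays of any weight with no exponent divisible by $q$, including the empty array.

\subsection{Independence of the power series}

\begin{proposition}\label{prop:series}
The series $F_\fa$ with $\fa\in\cJ'$ are linearly independent over $A[z]$.
\end{proposition}

\begin{proof}
Suppose that they satisfy a nontrivial relation. After dividing by a power of $\theta$, we may assume that its coefficients are not all divisible by $\theta$.

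\medskip
\noindent{\bf Step 1.} Apply the homomorphism $A[[z]]\to\Fq[[X]]$ given by $\theta\mapsto0$ and $z\mapsto-X^{q-1}$, whose kernel is $\theta A[[z]]$. It sends $\lambda_d$ to $X^{q^d-1}$, and hence $F_\fa$ to $X^{-w(\fa)}\Theta_\fa$, where
\[ \Theta_\fa=\sum_{d_1>\dots>d_r\geq0}\varepsilon_1^{d_1}\cdots\varepsilon_r^{d_r}\,X^{s_1q^{d_1}+\dots+s_rq^{d_r}}. \]
Multiplying by a power of $X$, we get a relation
\begin{equation}\label{eq:lacunary}
\sum_{(k,\fa)\in\Lambda}p_{k,\fa}\,X^k\Theta_\fa=0,\qquad p_{k,\fa}\in\Fq^\times,
\end{equation}
where $\Lambda$ is a finite nonempty set of pairs with $k\geq0$ and $\fa\in\cJ'$.

Choose $B\in\N$ such that $k+w(\fa)<q^B$ on $\Lambda$. Fix a pair $(k,\fa)\in\Lambda$ for which the depth $r$ of $\fa$ is maximal, and let $s_1,\dots,s_r$ be the exponents of $\fa$. Put $d_{r+1}=0$, take any integers $d_1,\dots,d_r$ with $d_i-d_{i+1}\geq2B$ for $1\leq i\leq r$, and set
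\begin{equation}\label{eq:nu}
\nu=k+s_1q^{d_1}+\dots+s_rq^{d_r}.
\end{equation}
In base $q$ these summands occupy disjoint blocks of $B$ digits. Since $q\nmid s_i$, the digit of $\nu$ at position $d_i$ (the coefficient of $q^{d_i}$) is nonzero. It is the only nonzero digit whose position lies in the interval $(d_i-B,d_i]$.

\medskip
\noindent{\bf Step 2.} We determine the terms of \eqref{eq:lacunary} that contribute to $X^\nu$. Suppose that
\begin{equation}\label{eq:nu2}
\nu=k'+t_1q^{e_1}+\dots+t_{r'}q^{e_{r'}},\qquad e_1>\dots>e_{r'}\geq0,
\end{equation}
where $(k',\fb)\in\Lambda$ and $\fb$ has exponents $t_1,\dots,t_{r'}$.

Each interval $(d_i-B,d_i]$ with $1\leq i\leq r$ contains some $e_j$. Otherwise $\nu$ would be congruent modulo $q^{d_i+1}$ to
\[ k'+\sum_{e_j\leq d_i-B}t_jq^{e_j}\leq\big(k'+w(\fb)\big)\,q^{d_i-B}<q^{d_i}, \]
and its digit at position $d_i$ would vanish. These $r$ intervals are disjoint and $r'\leq r$. Hence $r'=r$ and $e_i\in(d_i-B,d_i]$ for all $i$.

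It follows that $e_i-e_{i+1}>B$ for $1\leq i\leq r$, where $e_{r+1}=0$. So the summands of \eqref{eq:nu2} also occupy disjoint blocks of $B$ digits. Since $q\nmid t_i$, the digit of $\nu$ at position $e_i$ is nonzero, which forces $e_i=d_i$. Comparing the blocks of \eqref{eq:nu} and \eqref{eq:nu2}, we get $t_i=s_i$ for all $i$ and $k'=k$.

\medskip
\noindent{\bf Step 3.} The coefficient of $X^\nu$ in \eqref{eq:lacunary} therefore gives
\[ \sum_{\fb}p_{k,\fb}\,\eta_1^{d_1}\cdots\eta_r^{d_r}=0, \]
where $\fb=x_{s_1,\eta_1}\cdots x_{s_r,\eta_r}$ runs through the arrays with exponents $s_1,\dots,s_r$ such that $(k,\fb)\in\Lambda$. This sum contains the term $\fb=\fa$. The $d_i$ can be chosen in arbitrary residue classes modulo $|G|$. We have thus found a nontrivial linear relation between distinct characters of $(\mathbb Z/|G|\mathbb Z)^r$, which is impossible.
\end{proof}

\subsection{Independence of the values}

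\begin{theorem}\label{thm:independence}
The values $\Li(\fa)$ with $\fa\in\cJ'$ are linearly independent over $K$.
\end{theorem}

\begin{proof}
Let $w\in\N$, and let $I$ be the finite set of arrays in $\cJ'$ of weight at most $w$. Note that $\fu\fv\in I$ implies $\fu\in I$. Suppose that
\[ \sum_{\fa\in I}b_\fa\Li(\fa)=0 \]
with $b_\fa\in A$ not all zero. Let $n\geq0$ and $N=q^{n+1}$. Separating in \eqref{eq:Li} the indices $d_i\geq n$ from the others, we have
\[ \Li(\fa)=\sum_{\fu\fv=\fa}\Si_{\geq n}(\fu)\Si_{<n}(\fv). \]
We insert this into the relation, multiply by $\ell_n^w$ and use \eqref{eq:tail}. The result is
\[ \sum_{\fu\in I}c_\fu F_\fu(\theta^{-N})=0,\qquad
c_\fu=\chi(\fu)^n\sum_{\fv\,:\,\fu\fv\in I}b_{\fu\fv}\,\ell_n^{\,w-w(\fu)}\Si_{<n}(\fv). \]
The coefficients $c_\fu$ have the following properties.
\begin{itemize}
\item They lie in $A$, because $\ell_d$ divides $\ell_n$ for $d<n$ and $w(\fv)\leq w-w(\fu)$.
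\item For large $n$ they have degree at most $(w+1)N$, because $\deg\Si_{<n}(\fv)\leq0$ and $\deg\ell_n=q+\dots+q^n<N$.
\item They are not all zero. Indeed, if $\fu$ has maximal depth among the arrays with $b_\fu\neq0$, then $c_\fu=\chi(\fu)^nb_\fu\ell_n^{w-w(\fu)}$.
\end{itemize}
By Proposition \ref{prop:series}, Theorem \ref{thm:criterion} applies to $(F_\fu)_{\fu\in I}$ with $C=w+1$. Taking $n$ large gives a contradiction.
\end{proof}

\begin{theorem}\label{thm:basis}
For $w\in\N$, both $(\Li(\fa))_{\fa\in\cJ'_w}$ and $(\Li(\fa))_{\fa\in\cJ_w}$ are bases of $\mathcal{AL}_w^G$.
\end{theorem}

\begin{proof}
Both families span by Theorem \ref{thm:Brown}. The first is independent by Theorem \ref{thm:independence}, and $|\cJ_w|=|\cJ'_w|$.
\end{proof}

\section{Applications to AMZV's and to Zagier-Hoffman's conjectures}\label{sec:applications}

It remains to compare AMZV's with ACMPL's, which we do at the level of truncated sums.

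\subsection{The connection between AMZV's and ACMPL's}

\subsubsection{Power sums}

For $d\geq0$ and $s\in\N$, let $S_d(s)$ be the sum of $a^{-s}$ over the $a\in A_+$ of degree $d$. Let $S_{<d}(\fa)$ be the part of the sum $\zeta_A(\fa)$ in which all $\deg a_i<d$. Carlitz's formula (\cite{Car35}, see also \cite[\S 3.3]{Tha09}) reads
\begin{equation}\label{eq:Carlitz}
S_d(1)=1/\ell_d\qquad(d\geq0).
\end{equation}
We need one special case of the product formula of Thakur and Chen \cite{Che15,Tha10}, and we include its proof.

\begin{lemma}\label{lem:recursion}
For $s\in\N$ and $d\geq0$,
\[ S_d(s+1)=\frac{S_d(s)}{\ell_d}-\sum_{\substack{0<j<s\\ (q-1)\mid j}}S_d(s+1-j)\,S_{<d}(j). \]
In particular $S_d(s)=\ell_d^{-s}$ for $s\leq q$, and $\zeta_A(\fa)=\Li(\fa)$ if all exponents of $\fa$ are at most $q$.
\end{lemma}

\begin{proof}
Let $a\neq b$ be monic of degree $d$, and put $c=a-b$. Iterating the identity $\frac1{ab}=\frac1c(\frac1b-\frac1a)$ gives
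\[ \frac1{a^sb}=\frac1{c^sb}-\frac1{c^sa}-\sum_{0<j<s}\frac1{c^ja^{s+1-j}}. \]
We sum over all such pairs $(a,b)$. The left-hand side gives $S_d(s)S_d(1)-S_d(s+1)$. When either $a$ or $b$ is fixed, $c$ runs through the nonzero polynomials of degree less than $d$, so the first two terms on the right cancel. Moreover $\sum_cc^{-j}=S_{<d}(j)\sum_{u\in\Fq^\times}u^{-j}$ equals $-S_{<d}(j)$ if $q-1$ divides $j$, and $0$ otherwise. With \eqref{eq:Carlitz} this proves the formula. Its sum over $j$ is empty for $s<q$, which gives the last assertions.
\end{proof}

\subsubsection{Comparison of the spans}

For $G=\{1\}$, the statement on truncated sums proved below is \cite[Theorem 3.1]{IKN26}.

\begin{theorem}\label{thm:bridge}
For all $w\in\N$ we have $\mathcal{AZ}_w^G=\mathcal{AL}_w^G$.
\end{theorem}

\begin{proof}
In this proof, expressions in $d$ stand for sequences indexed by $d\geq0$. Let $\cP'_w$ be the $\Fq$-span of the sequences $S_{<d}(\fa)$ with $w(\fa)=w$. We show by induction on $w$ that $\cP'_w=\cP_w$; the theorem follows by letting $d\to\infty$. For $w=0$ both spaces equal $\Fq$.

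Let $w\geq1$, and assume that $\cP'_j=\cP_j$ for $j<w$. In particular $S_{<d}(j)\in\cP_j$ for $0<j<w$. By induction on $s$, starting from \eqref{eq:Carlitz}, Lemma \ref{lem:recursion} and \eqref{eq:stuffle} give
\begin{equation}\label{eq:triangular}
S_d(s)-\ell_d^{-s}\in\sum_{0<t<s}\ell_d^{-t}\,\cP_{s-t}\qquad(1\leq s\leq w).
\end{equation}
From \eqref{eq:triangular} and \eqref{eq:stuffle} we deduce, by induction on $k\leq w$, that
\[ \sum_{s=1}^k\sum_{\varepsilon\in G}\varepsilon^dS_d(s)\,\cP_{w-s}=\sum_{s=1}^k\sum_{\varepsilon\in G}\varepsilon^d\ell_d^{-s}\,\cP_{w-s}. \]
The difference operator $(y_d)\mapsto(y_{d+1}-y_d)$ sends $S_{<d}(x_{s,\varepsilon}\fv)$ to $\varepsilon^dS_d(s)S_{<d}(\fv)$, and $\Si_{<d}(x_{s,\varepsilon}\fv)$ to $\varepsilon^d\ell_d^{-s}\Si_{<d}(\fv)$. So for $k=w$ the two sides above are the images of $\cP'_w$ and $\cP_w$ under this operator. All sequences in $\cP'_w$ and $\cP_w$ vanish at $d=0$, and are thus determined by their differences. Hence $\cP'_w=\cP_w$.
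\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

By Lemma \ref{lem:recursion}, we have $\zeta_A(\fa)=\Li(\fa)$ for $\fa\in\cJ_w$. Theorems \ref{thm:basis} and \ref{thm:bridge} then show that
\[ (\Li(\fa))_{\fa\in\cJ'_w}\qquad\text{and}\qquad(\zeta_A(\fa))_{\fa\in\cJ_w} \]
are bases of $\mathcal{AZ}^G_w$.

For $G=\Fq^\times$ this space is $\mathcal{AZ}_w$, and \eqref{eq:count} with $\gamma=q-1$ gives $|\cJ_w|=s(w)$. This is Theorem \ref{thm:A}. For $G=\{1\}$ it is $\mathcal Z_w$, and \eqref{eq:count} with $\gamma=1$ gives $|\cJ_w|=d(w)$. This is Theorem \ref{thm:B}. \qed

\begin{remark}
1) Theorem \ref{thm:independence} covers all weights simultaneously, so the sum $K+\sum_{w\geq1}\mathcal{AZ}_w$ is direct. This recovers the grading theorems of Chang \cite{Cha14} and Harada \cite{Har21} over $K$. Their results hold over $\overline K$, which our argument does not address.

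\noindent 2) The proof never applies a Frobenius twist to the $\varepsilon_i$, so they need not lie in $\Fq$. Let $\mathbb F$ be a finite extension of $\Fq$ and $G$ a subgroup of $\mathbb F^\times$. Keep $q$, $A_+$, $\ell_d$ and Lemma \ref{lem:recursion} as they are, and take coefficients in $\mathbb F$, $\mathbb F[\theta]$, $\mathbb F(\theta)$ in place of $\Fq$, $A$, $K$. The arguments are unchanged, and show that the two families above are bases of the $\mathbb F(\theta)$-span of the $\zeta_A(\fa)$ of weight $w$. This recovers the main theorems of \cite{IKLNDP2} on cyclotomic MZV's.
\end{remark}

\end{document}
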